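\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\mathrm{pr}}

\title{Finite $T$-spaces which are not H-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P45; Secondary 55P35, 55Q51}
\keywords{free loop space, $T$-space, Gottlieb group, H-space, $v_1$-periodicity}

\begin{document}

\begin{abstract}
A connected space is a $T$-space if its free loop fibration is fiber homotopically trivial, and a $G$-space if all its homotopy classes lie in the Gottlieb groups. H-spaces are $T$-spaces, and $T$-spaces are $G$-spaces. We show that a simply connected finite complex can be a $T$-space without being an H-space. For each odd prime $p$, we construct a $2$-connected closed manifold whose free loop fibration is fiberwise $A_{p-1}$-trivial and which is not an H-space.
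\end{abstract}

\maketitle

\baselineskip 16pt

\section{Introduction}

Let $X$ be a connected pointed space and let $LX$ be its free loop space. Following Aguad\'e \cite{Ag}, $X$ is called a \textit{$T$-space} if the fibration $\Omega X\to LX\to X$ is fiber homotopically trivial. A map $a\colon A\to X$ is \textit{cyclic} if $(a,1)\colon A\vee X\to X$ extends over $A\times X$, and $X$ is a \textit{$G$-space} if all maps from spheres to $X$ are cyclic \cite{G}. Being a $T$-space is equivalent to all maps from suspensions being cyclic \cite{Ag,WY}, and being an H-space is equivalent to the identity map being cyclic. So we have
$$\text{H-space}\quad\Longrightarrow\quad T\text{-space}\quad\Longrightarrow\quad G\text{-space}.$$
Aguad\'e \cite{Ag} shows that the first implication cannot be reversed among infinite complexes, while the only spheres which are $T$-spaces are $S^1,S^3,S^7$. Siegel \cite{Si} gives a closed $3$-manifold, not simply connected, which is a $G$-space but not an H-space. On the other hand, Haslam \cite{Ha} proves that a simply connected finite $G$-space is rationally an H-space. These results leave the following problem. Is every finite $T$-space an H-space, and is every simply connected finite $G$-space an H-space? To the best of our knowledge, both questions have remained open.

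There is a hierarchy of conditions between $T$-spaces and H-spaces, also going back to \cite{Ag}. Let $e_n\colon P^n\Omega X\to X$ be the canonical map from the $n$-th projective space of $\Omega X$. We call $X$ a \textit{$T_n$-space} if $e_n$ is cyclic, so $T_1$-spaces are $T$-spaces and an H-space is a $T_n$-space for every $n$. This form of the definition is due to Iwase, Mimura, Oda and Yoon \cite{IMOY}, who use the name $C_n$-space and examine projective spaces, lens spaces and complexes with few cells. Since $LX\to X$ is the adjoint bundle of the universal $\Omega X$-bundle, a theorem of Kishimoto and Kono \cite{KK} shows that the free loop fibration of a $T_n$-space is fiberwise $A_n$-equivalent to the trivial one. In this paper, we answer both questions in the negative, and show that no finite stage of the hierarchy forces a finite complex to be an H-space.

\begin{theorem}
\label{main}
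Let $p$ be an odd prime. For every sufficiently large $k\equiv2\bmod(2p-2)$, there is a principal $\SU(2)$-bundle over $\SU(p^2-p+1)^k$ whose total space is a $T_{p-1}$-space but not a $T_p$-space.
\end{theorem}

\begin{corollary}
\label{main-cor}
For every $n\ge1$, there is a $2$-connected closed smooth manifold which is a $T_n$-space, hence a $T$-space and a $G$-space, but not an H-space.
\end{corollary}

The idea comes from the work of Kishimoto and Tsutaya \cite{KT} on $A_\infty$-types of gauge groups. They express the $A_n$-triviality of an adjoint bundle as an extension problem over a projective space. The obstruction vanishes rationally, so it dies once the classifying map is divisible by a large power of $p$ \cite[Lemma 3.2 and Proposition 3.5]{KT}. They then show by cohomology operations that triviality at a later stage fails for other bundles, and let $p$ vary. We carry out this plan one chromatic level higher. Our obstruction vanishes after $K$-localization, so it dies once the classifying map is divisible by a large power of the Adams map $v_1$. Unlike divisibility by $p$, this does not destroy the torsion class by which we twist.

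\section{Preliminaries}

This section recalls what we need about cyclic maps, $v_1$-periodicity and the $K$-theory of special unitary groups. Throughout, $p$ is an odd prime and $q=2p-2$. Spaces are pointed and have the homotopy types of connected CW-complexes.

\subsection{Cyclic maps}

We normalize the Lusternik--Schnirelmann category so that a point has category zero, and use the following standard facts \cite{CLOT}.
\begin{enumerate}
\item $\cat P^n\Omega X\le n$.
\item If a CW-complex $A$ is covered by $n+1$ open sets on each of which $a\colon A\to X$ is null-homotopic, then $a$ factors through $e_n$ up to homotopy.
\item If $\cat A<r$, then the reduced diagonal $A\to A^{\wedge r}$ is null-homotopic.
\end{enumerate}
A map factoring through a cyclic map is cyclic. So in a $T_n$-space, every map as in (2) is cyclic. Our source of cyclic maps is the following.

\begin{lemma}
\label{cyclic}
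Let $L,H$ be connected Lie groups, and let $\pi\colon X\to L$ be the principal $H$-bundle classified by $f\colon L\to BH$, with basepoint $x_0$ over the identity. A map $a\colon A\to X$ is cyclic if the two maps $A\times L\to BH$ given by
$$(t,g)\mapsto f(\pi(a(t))g)\quad\text{and}\quad(t,g)\mapsto f(g)$$
are homotopic.
\end{lemma}

\begin{proof}
By assumption there is a continuous family of bundle maps $\Phi_t\colon X\to X$ for $t\in A$ such that $\Phi_t$ covers the left translation by $\pi(a(t))$. Replacing $\Phi_t$ with $\Phi_t\Phi_*^{-1}$, we may assume that $\Phi_*$ is the identity for the basepoint $*\in A$. The points $\Phi_t(x_0)$ and $a(t)$ lie in one fiber, so $a(t)=\Phi_t(x_0)h(t)$ for a map $h\colon A\to H$ with $h(*)=1$. Then $(t,x)\mapsto\Phi_t(x)h(t)$ extends $(a,1)$.
\end{proof}

\begin{remark}
Translations of $f$ define a map $L\to\mathrm{map}(L,BH;f)$, and its target is the classifying space of the gauge group of the bundle. The hypothesis says that this map is null-homotopic on $A$.
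\end{remark}

\subsection{$v_1$-periodicity}

We write $K^*(-)$ for complex $K$-theory with coefficients in the $p$-adic integers $\Z_p$, and $\overline{K}^*(-)$ for $K$-theory with coefficients in $\Z/p$. The Adams operation $\Psi=\psi^{1+p}$ on $\overline{K}^*(-)$ commutes with Bott periodicity, so we regard it as an automorphism of the $\Z/2$-graded theory.

Put $M(t)=S^t\cup_pe^{t+1}$, and let $\iota\colon S^t\to M(t)$ be the inclusion. We recall results of Adams \cite[\S12]{Ad}. There is a stable map $v\colon M(t+q)\to M(t)$ inducing an isomorphism in $K$-theory. By the Freudenthal theorem it is realized by an actual map for $t=2p$, and we use the suspensions of this map for $t>2p$. Let $\alpha_1\in\pi_{2p}(S^3)$ be an element of order $p$, and let $\bar{\alpha}\colon M(2p)\to S^3$ be an extension of it. Suspensions of $\alpha_1$ are denoted by the same symbol. For all $i\ge1$, the complex $e$-invariant of
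\begin{equation}
\label{alpha}
\alpha_i=\bar{\alpha}\circ v^{i-1}\circ\iota\in\pi_{qi+2}(S^3)
\end{equation}
has order $p$ in $\Q/\Z$.

\begin{theorem}
[Miller \cite{M1}, Bousfield {\cite[\S4]{B}}]
\label{telescope}
Let $J$ be the mapping telescope of $v$ on the mod $p$ Moore spectrum, and let $r$ be an integer generating $(\Z/p^2)^\times$. Then there is a cofiber sequence of spectra
$$\Sigma^{-1}\overline{K}\xrightarrow{\partial}J\to\overline{K}\xrightarrow{\psi^r-1}\overline{K}.$$
\end{theorem}

For $s\ge0$, consider the stable map
$$\xi_s=v^s\circ\iota\circ\alpha_1$$
from a sphere to a Moore spectrum. For a stable map $w\colon Y\to S^d$, let $[w]\in\overline{K}^d(Y)$ be the pullback of the standard generator.

\begin{lemma}
\label{periodic}
Let $Y$ be a finite complex and let $w\colon Y\to S^d$ be a stable map.
\begin{enumerate}
\item If $[w]$ is in the image of $\Psi-1$, then $\xi_s\circ w=0$ for all large $s$.
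\item If $\Delta\colon Y\to Y'$ is a map to a finite complex and $[w]$ is in the image of $\Delta^*$, then $\xi_s\circ w$ stably factors through $\Delta$ for all large $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi_{q-1}(\overline{K})=0$, the image of $\iota\circ\alpha_1$ in $\pi_{q-1}(J)$ is $\partial\kappa$ for some $\kappa\in\pi_q(\overline{K})$. Then the image of $\xi_0\circ w$ in the $J$-cohomology of $Y$ is $\partial(\kappa\circ w)$, and $\kappa\circ w$ is a scalar multiple of $[w]$ under Bott periodicity.

Since $r$ is a topological generator of $\Z_p^\times$, the operation $\Psi$ is a power of $\psi^r$ on the finite group $\overline{K}^{d-q}(Y)$. So in case (1), $\kappa\circ w$ is in the image of $\psi^r-1$, implying $\partial(\kappa\circ w)=0$. In case (2), we have $\kappa\circ w=\Delta^*y$ for some $y$, implying $\partial(\kappa\circ w)=\Delta^*\partial y$. Maps from a finite complex to $J$, and homotopies between them, factor through a finite stage of the telescope. Both assertions follow.
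\end{proof}

\subsection{Special unitary groups}

From now on we put
$$m=p^2-p+1,\qquad G=\SU(m),\qquad d=p^3.$$
Recall that $H^*(G;\Z)=\Lambda(x_3,x_5,\ldots,x_{2m-1})$ for primitive classes $x_j$ of degree $j$. Since $2m-1=pq+1$, we can define
$$\omega=x_{q+1}x_{2q+1}\cdots x_{pq+1}\in H^d(G;\Z).$$
The ring $K^*(G)$ is the exterior algebra on its primitive elements \cite{Ho}. Restriction to $\Sigma\C P^{m-1}\subset G$ identifies the module of primitive elements with
$$\widetilde{K}^0(\C P^{m-1})=t\,\Z_p[t]/(t^m),$$
where $1+t$ is the Hopf line bundle. The Chern character of the element corresponding to $t^a$ is $\pm x_{2a+1}$ plus a linear combination of generators of higher degree.

The idempotent $\frac{1}{p-1}\sum_\zeta\psi^\zeta$ of $\widetilde{K}^0(\C P^{m-1})$, where $\zeta$ ranges over the $(p-1)$-th roots of unity in $\Z_p$, splits the module of primitive elements as $V\oplus V'$, where $V$ is its image. The Chern characters of elements of $V$ are linear combinations of $x_{q+1},\ldots,x_{pq+1}$, and those of elements of $V'$ are linear combinations of the remaining generators. The module $V$ has a basis $b_1,\ldots,b_p$ with $b_j=t^{(p-1)j}+\text{higher terms}$. Therefore
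\begin{equation}
\label{ch}
\ch(b_1\cdots b_p)=\pm\omega.
\end{equation}
Put $\overline{V}=V/pV$, which is invariant under $\Psi$.

\begin{lemma}
\label{free}
For $0<a<p$, every element of $\Lambda^a\overline{V}\otimes\Lambda^{p-a}\overline{V}$ fixed by $\Psi$ is in the image of $\Psi-1$.
\end{lemma}

\begin{proof}
Modulo $p$ we have $\Psi t=t+t^p+t^{p+1}$. So for $j<p$,
$$(\Psi-1)b_j=-j\,b_{j+1}+(\text{a linear combination of }b_{j+2},\ldots,b_p),$$
and $(\Psi-1)b_p=0$. Hence $\Psi$ acts on $\overline{V}$ by a single Jordan block of size $p$, that is, $\overline{V}$ is the regular representation of a cyclic group of order $p$ generated by $\Psi$. Then $\overline{V}^{\otimes p}$ is a free module over the group ring. Since $a!\,(p-a)!$ is prime to $p$, the module $\Lambda^a\overline{V}\otimes\Lambda^{p-a}\overline{V}$ is a direct summand of it. In a projective module every fixed element is in the image of the norm, which is $(\Psi-1)^{p-1}$.
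\end{proof}

We next realize $\omega$ by a map to a sphere. This is a consequence of the mod $p$ decomposition of $G$ \cite{MNT}. We use Wilkerson's construction \cite{W} in order to keep track of primitive classes. We write $u$ for a generator of the top cohomology of a sphere.

\begin{lemma}
\label{c}
There is a map $c\colon G\to S^d$ such that $c^*u=\lambda\omega$ for an integer $\lambda$ prime to $p$.
\end{lemma}

\begin{proof}
Let $\widehat{G}$ be the $p$-completion of $G$. For each $(p-1)$-th root of unity $\zeta\in\Z_p$, looping the unstable Adams operation of Sullivan \cite{Su} gives a self-map $\phi_\zeta$ of $\widehat{G}$ with $\phi_\zeta^*x_{2a-1}=\zeta^ax_{2a-1}$. In the pro-$p$ group $[\widehat{G},\widehat{G}]=[G,\widehat{G}]$, whose multiplication is the pointwise one, form in any order the product
$$\phi=\prod_\zeta\phi_\zeta^{\,\zeta^{-1}/(p-1)}.$$
A pointwise product of maps acts on primitive classes by the sum of the actions. So $\phi^*x_{2a-1}=x_{2a-1}$ for $a\equiv1\bmod(p-1)$, and $\phi^*x_{2a-1}=0$ otherwise. Then the cohomology of the mapping telescope $B$ of $\phi$, with coefficients in $\Z_p$ or $\Z/p$, is identified with the subalgebra $\Lambda(x_{q+1},\ldots,x_{pq+1})$. It vanishes above degree $d$, so obstruction theory gives a map $B\to(S^d)^\wedge_p$ realizing $\omega$. Thus $\omega$ is realized by a map $G\to(S^d)^\wedge_p$.

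Since $d$ is odd and $G$ is a finite complex, some non-zero multiple of $\omega$ is realized by a map $G\to S^d$. So $\lambda\omega$ is realized by a map $G\to S^d[1/p]$ for some $\lambda$ prime to $p$. Now $S^d$ is the homotopy pullback of $(S^d)^\wedge_p\to K(\Q_p,d)\leftarrow S^d[1/p]$, and the two maps realizing $\lambda\omega$ define $c$.
\end{proof}

We fix such a map $c$. Since the Chern character of $G$ is injective, \eqref{ch} implies
\begin{equation}
\label{[c]}
[c]=\pm\lambda\,b_1\cdots b_p.
\end{equation}

Finally we need a subspace which carries $\omega$ and has small category. Define
$$F=\{g\in\U(m)\mid\operatorname{rank}(g-1)\le p\}.$$
This is a finite subcomplex of $\U(m)$ with torsion free homology, and restriction identifies $H^*(F;\Z)$ with the quotient of $H^*(\U(m);\Z)=\Lambda(x_1,x_3,\ldots,x_{2m-1})$ by the monomials of length greater than $p$; see \cite[Chapter IV]{SE} and \cite{M2}. In particular $K^*(\U(m))\to K^*(F)$ is surjective. Let $\rho\colon F\to G$ be the restriction of the retraction
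$$\U(m)\to G,\qquad g\mapsto g\cdot\operatorname{diag}(\det g^{-1},1,\ldots,1).$$
Then $\rho^*x_j=x_j$ for $j\ge3$, since these classes are primitive and vanish on $\U(1)$. The following covering is due to Singhof \cite{Sin}.

\begin{lemma}
\label{cover}
The space $F$ is covered by $p+1$ open sets on each of which $\rho$ is null-homotopic.
\end{lemma}

\begin{proof}
Choose distinct complex numbers $z_0,\ldots,z_p$ of modulus one, all different from $1$. The set of unitary matrices not having $z_j$ as an eigenvalue is open, and it is contractible by means of a branch of the logarithm. A matrix in $F$ has at most $p$ eigenvalues different from $1$, so these $p+1$ sets cover $F$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with a sketch. We first show that for large $s$, the stable class $\xi_s\circ c$ is additive with respect to the multiplication of $G$ and vanishes on spaces of category less than $p$. So it is invariant under translation by maps from such spaces. We then multiply $k$ copies of $c$. This preserves translation invariance, destroys additivity, and for large $k$ supplies enough suspension coordinates to turn the stable identities into homotopies. We obtain a bundle over $G^k$ whose total space is a $T_{p-1}$-space by Lemma \ref{cyclic}. Finally we show by Adams operations that a map from $F$ into this space is not cyclic. The model is the function $x_1^p\cdots x_k^p$ in characteristic $p$, which is not additive although it is invariant under translation by elements whose $p$-th powers vanish.

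Let $\mu,\pr_1,\pr_2\colon G\times G\to G$ be the multiplication and the projections, and let $\Delta\colon G\to G^{\wedge p}$ be the reduced diagonal.

\begin{proposition}
\label{stable}
There is an integer $s$ such that, stably,
\begin{enumerate}
\item $\xi_s\circ c\circ\mu=\xi_s\circ c\circ\pr_1+\xi_s\circ c\circ\pr_2$, and
\item $\xi_s\circ c$ factors through $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $w=c\circ\mu-c\circ\pr_1-c\circ\pr_2$. Since the $b_j$ are primitive, \eqref{[c]} shows that
$$[w]\in\bigoplus_{0<a<p}\Lambda^a\overline{V}\otimes\Lambda^{p-a}\overline{V}.$$
The class $[w]$ is fixed by $\Psi$, being pulled back from a sphere. So it is in the image of $\Psi-1$ by Lemma \ref{free}. We also have $[c]=\pm\lambda\,\Delta^*(b_1\otimes\cdots\otimes b_p)$. Now apply Lemma \ref{periodic}.
\end{proof}

We fix such an $s$ and construct the bundle. Let $k\equiv2\bmod q$ with $k\ge2$, and put $D=kd$. Since $2p^3\equiv2\bmod q$, we can write
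$$D=N+q-1,\qquad N=qi+3$$
for an integer $i$. Note that $N$ is odd and $D$ is even. We take $k$ so large that
\begin{equation}
\label{range}
i>s\quad\text{and}\quad D+p\dim G\le2(N-sq)-2.
\end{equation}
Let $\varpi\colon E\to S^N$ be the principal $S^3$-bundle with characteristic map $\alpha_i\colon S^{N-1}\to S^3$. Put
$$C\colon G^k\to S^D,\qquad C(g_1,\ldots,g_k)=c(g_1)\wedge\cdots\wedge c(g_k),$$
and define $X$ as the pullback of $E$ along $\alpha_1\circ C\colon G^k\to S^N$, that is,
$$X=\{(g,y)\in G^k\times E\mid\alpha_1(C(g))=\varpi(y)\}.$$
By \eqref{alpha} and $i>s$, the classifying map $S^N\to BS^3$ of $E$ factors through $v^s\circ\iota\colon S^N\to M(N-sq)$. So the classifying map $f$ of $\pi\colon X\to G^k$ has the form
\begin{equation}
\label{f}
G^k\xrightarrow{C}S^D\xrightarrow{\xi}M(N-sq)\to BS^3,
\end{equation}
where $\xi$ represents $\xi_s$.

\begin{proposition}
\label{positive}
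The space $X$ is a $T_{p-1}$-space.
\end{proposition}

\begin{proof}
Let $a\colon A\to X$ be a map with $\cat A\le p-1$, and write $\pi\circ a=(a_1,\ldots,a_k)$. It is sufficient to show that $a$ is cyclic. Define self-maps $R_j$ of $A\times G^k$ by
$$R_j(t,g_1,\ldots,g_k)=(t,g_1,\ldots,a_j(t)g_j,\ldots,g_k),$$
and let $\pr\colon A\times G^k\to G^k$ be the projection. We shall show that
\begin{equation}
\label{invariant}
\xi\circ C\circ\pr\circ R_j\simeq\xi\circ C\circ\pr\qquad(1\le j\le k).
\end{equation}
Then $f\circ\pr\circ R_1\circ\cdots\circ R_k\simeq f\circ\pr$ by \eqref{f}, and $a$ is cyclic by Lemma \ref{cyclic}.

Put $e=D-d$, and first let $j=1$. The two sides of \eqref{invariant} are obtained from
$$\xi\circ\Sigma^e(c\circ\mu\circ(a_1\times1))\quad\text{and}\quad\xi\circ\Sigma^e(c\circ\pr_2\circ(a_1\times1))$$
by precomposing with the map
$$A\times G^k\to\Sigma^e(A\times G),\qquad(t,g_1,\ldots,g_k)\mapsto(t,g_1)\wedge c(g_2)\wedge\cdots\wedge c(g_k).$$
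So it is enough to compare these two maps on $\Sigma^e(A\times G)$.

By \eqref{range} and the Freudenthal theorem, homotopy classes of maps to $M(N-sq)$ from $\Sigma^eG$, $\Sigma^e(G\times G)$ and $\Sigma^eG^{\wedge p}$ correspond bijectively to stable classes. Therefore Proposition \ref{stable} shows that
$$\xi\circ\Sigma^e(c\circ\mu)=\xi\circ\Sigma^e(c\circ\pr_1)+\xi\circ\Sigma^e(c\circ\pr_2)$$
in the group $[\Sigma^e(G\times G),M(N-sq)]$, and that $\xi\circ\Sigma^ec$ factors through $\Sigma^e\Delta$ up to homotopy. We precompose this equality with $\Sigma^e(a_1\times1)$, which induces a homomorphism. The map $\Delta\circ a_1$ factors through the reduced diagonal $A\to A^{\wedge p}$, so it is null-homotopic. Hence the first summand vanishes, and \eqref{invariant} holds for $j=1$. Note that no bound on the dimension of $A$ is needed.

For general $j$, we move the $j$-th smash factor of $S^D$ to the front. This replaces $\xi$ with $\pm\xi$, to which the same argument applies.
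\end{proof}

We turn to the opposite direction. When $Z=S^D$ and $\gamma$ is the identity, the next lemma is the known non-triviality of $\alpha_i\circ\alpha_1$ in $\pi_*(S^3)$, which belongs to the unstable families studied in \cite{Gr}. We need it for more general sources.

\begin{lemma}
\label{no-lift}
Let $Z$ be a finite complex with torsion free homology, and let $\gamma\colon Z\to S^D$ be a map. Suppose there is a linear form $\tau\colon H^D(Z;\Q_p)\to\Q_p$ such that $\tau(\gamma^*u)$ is a unit of $\Z_p$ and the degree $D$ component of the Chern character of every element of $K^0(Z)$ is sent into $\Z_p$ by $\tau$. Then there is no map $h\colon Z\to E$ which satisfies $\varpi\circ h=\alpha_1\circ\gamma$ and is trivial on $H^3(E;\Q)$.
\end{lemma}

\begin{proof}
Suppose that $h$ exists. The algebra $H^*(E;\Q)$ is generated by a class of degree $3$ and by $\varpi^*u$, and $h^*$ kills both. Since $K^*(Z)$ is torsion free, $h$ is then trivial in reduced $K$-theory. So for the mapping cone $C_h$ there is an exact sequence
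$$0\to\widetilde{K}^0(\Sigma^2Z)\to\widetilde{K}^0(\Sigma C_h)\to\widetilde{K}^0(\Sigma E)\to0.$$
The form $\tau$ defines a surjection $\widetilde{K}^0(\Sigma^2Z)\to\Z_p$ under which $\psi^\ell$ becomes multiplication by $\ell^{(D+2)/2}$. Let $Q$ be the quotient of $\widetilde{K}^0(\Sigma C_h)$ by the kernel of this surjection. All Adams operations act on $Q$. Since $\Sigma C_h$ is a suspension, its reduced $K$-theory has trivial products, and hence
\begin{equation}
\label{Frobenius}
\psi^pQ\subset pQ.
\end{equation}

We have $E\simeq S^3\cup_{\alpha_i}e^N\cup e^{N+3}$. So $Q$ is free of rank three, and $Q\otimes\Q$ has a basis $x,y,z$ on which $\psi^\ell$ acts by $\ell^2,\ell^{n_1},\ell^{n_2}$ respectively, where
$$n_1=\frac{N+1}{2}\ge3,\qquad n_2=\frac{D+2}{2}=n_1+p-1.$$
We may choose $x,y,z$ so that $Q$ has a basis
$$\tilde{x}=x+\epsilon y+\nu\epsilon\epsilon'z,\qquad\tilde{y}=y+\epsilon'z,\qquad z,$$
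where $\nu\in\Q_p$ and both $\epsilon$ and $\epsilon'$ have $p$-adic valuation $-1$. Indeed, we take $z$ to be a generator of the image of $\widetilde{K}^0(\Sigma^2Z)$, and $\tilde{y}$ to be pulled back along the map $\Sigma C_h\to\Sigma C_{\alpha_1}$ induced by $\varpi$ and $\gamma$. Then $\epsilon'$ is the $e$-invariant of $\alpha_1$ multiplied by the unit $\tau(\gamma^*u)$, up to a further unit. The element $\tilde{x}$ is a lift of a generator of $\widetilde{K}^0(S^4)$, and $\epsilon$ is the $e$-invariant of $\alpha_i$ up to a unit.

Now
$$\psi^\ell\tilde{x}=\ell^2\tilde{x}+\epsilon(\ell^{n_1}-\ell^2)\tilde{y}+\epsilon\epsilon'\bigl(\nu(\ell^{n_2}-\ell^2)-(\ell^{n_1}-\ell^2)\bigr)z.$$
For $\ell=p$, \eqref{Frobenius} gives
$$\nu(p^{n_2}-p^2)-(p^{n_1}-p^2)\in p^3\Z_p,$$
so $\nu\in1+p\Z_p$. For $\ell=1+p$, the integrality of the coefficient of $z$ gives
$$\nu(\ell^{n_2}-\ell^2)-(\ell^{n_1}-\ell^2)\in p^2\Z_p.$$
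Since $\nu-1$ and $\ell^{n_2}-\ell^2$ are both divisible by $p$, we get $\ell^{n_2}\equiv\ell^{n_1}\bmod p^2$, that is, $(1+p)^{p-1}\equiv1\bmod p^2$. This is a contradiction.
\end{proof}

\begin{proposition}
\label{negative}
The space $X$ is not a $T_p$-space.
\end{proposition}

\begin{proof}
The map $C$ is constant on the subspace of $G^k$ where some coordinate is the identity. Over this subspace $\pi$ has the section $\sigma(g)=(g,y_0)$, where $y_0$ is the basepoint of $E$. Define
$$a\colon F\to X,\qquad a(t)=\sigma(\rho(t),1,\ldots,1).$$
Suppose that $X$ is a $T_p$-space. Then $a$ is cyclic by Lemma \ref{cover}, so $(a,1)$ has an extension $\Phi\colon F\times X\to X$. Put $Z=F\times G^{k-1}$, and write the map
$$Z\to X\subset G^k\times E,\qquad(t,g)\mapsto\Phi(t,\sigma(1,g))$$
as $(\theta,h)$. Then $\varpi\circ h=\alpha_1\circ C\circ\theta$. On $F\vee G^{k-1}$, the map $\theta$ agrees with $\rho\times1$ and the map $h$ is constant. Since $G$ is $2$-connected, $H^3(Z;\Q)$ injects into $H^3(F\vee G^{k-1};\Q)$, so $h$ is trivial on $H^3(E;\Q)$. We obtain a contradiction by checking the hypothesis of Lemma \ref{no-lift} for $\gamma=C\circ\theta$.

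The cohomology of $Z$ has a basis of monomials in the classes $x_j$ of its $k$ factors, and it is graded by the length of monomials. Since $\omega$ has length $p$, the class $\omega^{\otimes k}$ is one of these monomials. Let $\tau$ assign to a class its coefficient of $\omega^{\otimes k}$.

The group $K^*(Z)$ is spanned by monomials in the generator of $K^1(F)$ pulled back from $S^1$ by the determinant and in bases of the $k$ copies of $V$ and $V'$, where we take $b_1,\ldots,b_p$ as the basis of $V$. By the description of the Chern character in Section 2.3, $\tau\circ\ch$ is $\pm1$ on $(b_1\cdots b_p)^{\otimes k}$ and is zero on all the other monomials. So it takes values in $\Z_p$.

For each generator $x$ of $H^*(G^k;\Z)$, the class $\theta^*x-(\rho\times1)^*x$ vanishes on $F\vee G^{k-1}$. So it is a linear combination of monomials of length at least two. Therefore
$$\gamma^*u=\pm\lambda^k\omega^{\otimes k}+(\text{monomials of length greater than }kp),$$
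and $\tau(\gamma^*u)=\pm\lambda^k$ is a unit of $\Z_p$, as required.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{main}]
The condition \eqref{range} holds for all large $k$, since $s$ depends only on $p$. The bundle $X\to G^k$ then has the stated properties by Propositions \ref{positive} and \ref{negative}.
\end{proof}

\begin{proof}
[Proof of Corollary \ref{main-cor}]
Choose an odd prime $p>n$, and let $X$ be as in Theorem \ref{main}. As a principal $\SU(2)$-bundle over a compact $2$-connected Lie group, $X$ is a $2$-connected closed smooth manifold. It is a $T_n$-space because $e_n$ factors through $e_{p-1}$. It is not an H-space because it is not a $T_p$-space.
\end{proof}

\begin{remark}
By \eqref{f}, the space $X$ is equivalent to the Lie group $G^k\times\SU(2)$ after inverting $p$. So the failure of the H-space property occurs at the single prime $p$. We do not determine the least admissible $k$, since the integer $s$ obtained from Theorem \ref{telescope} is not explicit.
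\end{remark}

\begin{thebibliography}{CLOT}

\bibitem[Ad]{Ad} J.F. Adams, \textit{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[Ag]{Ag} J. Aguad\'e, \textit{Decomposable free loop spaces}, Canad. J. Math. \textbf{39} (1987), 938--955.

\bibitem[B]{B} A.K. Bousfield, \textit{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem[CLOT]{CLOT} O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e, \textit{Lusternik--Schnirelmann Category}, Math. Surveys Monogr. \textbf{103}, Amer. Math. Soc., 2003.

\bibitem[G]{G} D.H. Gottlieb, \textit{Evaluation subgroups of homotopy groups}, Amer. J. Math. \textbf{91} (1969), 729--756.

\bibitem[Gr]{Gr} B. Gray, \textit{Unstable families related to the image of $J$}, Math. Proc. Cambridge Philos. Soc. \textbf{96} (1984), 95--113.

\bibitem[Ha]{Ha} H.B. Haslam, \textit{$G$-spaces mod $F$ and $H$-spaces mod $F$}, Duke Math. J. \textbf{38} (1971), 671--679.

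\bibitem[Ho]{Ho} L. Hodgkin, \textit{On the $K$-theory of Lie groups}, Topology \textbf{6} (1967), 1--36.

\bibitem[IMOY]{IMOY} N. Iwase, M. Mimura, N. Oda and Y.S. Yoon, \textit{The Milnor--Stasheff filtration on spaces and generalized cyclic maps}, Canad. Math. Bull. \textbf{55} (2012), 523--536.

\bibitem[KK]{KK} D. Kishimoto and A. Kono, \textit{Splitting of gauge groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6715--6731.

\bibitem[KT]{KT} D. Kishimoto and M. Tsutaya, \textit{Infiniteness of $A_\infty$-types of gauge groups}, J. Topol. \textbf{9} (2016), 181--191.

\bibitem[M1]{M1} H.R. Miller, \textit{On relations between Adams spectral sequences, with an application to the stable homotopy of a Moore space}, J. Pure Appl. Algebra \textbf{20} (1981), 287--312.

\bibitem[M2]{M2} H.R. Miller, \textit{Stable splittings of Stiefel manifolds}, Topology \textbf{24} (1985), 411--419.

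\bibitem[MNT]{MNT} M. Mimura, G. Nishida and H. Toda, \textit{Mod $p$ decomposition of compact Lie groups}, Publ. Res. Inst. Math. Sci. \textbf{13} (1977), 627--680.

\bibitem[Si]{Si} J. Siegel, \textit{$G$-spaces, $H$-spaces and $W$-spaces}, Pacific J. Math. \textbf{31} (1969), 209--214.

\bibitem[Sin]{Sin} W. Singhof, \textit{On the Lusternik--Schnirelmann category of Lie groups}, Math. Z. \textbf{145} (1975), 111--116.

\bibitem[SE]{SE} N.E. Steenrod and D.B.A. Epstein, \textit{Cohomology Operations}, Ann. of Math. Stud. \textbf{50}, Princeton Univ. Press, 1962.

\bibitem[Su]{Su} D. Sullivan, \textit{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.

\bibitem[W]{W} C. Wilkerson, \textit{Self-maps of classifying spaces}, Lecture Notes in Math. \textbf{418}, Springer, 1974, 150--157.

\bibitem[WY]{WY} M.H. Woo and Y.S. Yoon, \textit{$T$-spaces by the Gottlieb groups and duality}, J. Austral. Math. Soc. Ser. A \textbf{59} (1995), 193--203.

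\end{thebibliography}

\end{document}
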